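\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[On the Morawetz identities]{On the Morawetz identities for the
critical $NLW$:\\ a proof without scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vega and Visciglia showed that the Morawetz estimates for the critical $NLW$
$$\Box u+\lambda u|u|^{2^*-2}=0,\qquad \lambda\in\R,\quad n\geq 3,$$
can be sharpened to identities whose right hand side is the energy.
We give an elementary proof of their theorem, for both signs of $\lambda$
and for the same solutions and weights. The solution is never compared with
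a free wave, and no Strichartz or dispersive estimate is used. The main point
is that the decay of the potential energy follows from the conservation of
the energy and the finiteness of the $L^{2(n+1)/(n-2)}_{t,x}$ norm, by an
argument on level sets in which the equation plays no role.
As an application we recover the equipartition of the localized energies.
\end{abstract}

\maketitle

This note concerns global solutions of the Cauchy problem
\begin{equation}\label{wave}
\Box u+\lambda u|u|^{2^*-2}=0,\qquad
u(0)=f\in\dot H^1(\R^n),\quad \partial_tu(0)=g\in L^2(\R^n),
\end{equation}
where $n\geq3$, $2^*=\frac{2n}{n-2}$, $\Box=\partial_t^2-\Delta$ and
$\lambda\in\R$. Put
$$q=\frac{2(n+1)}{n-2},\qquad p=\frac{2(n+1)}{n-1},$$
and let $X$ be the space of functions $u$ such that
$$(u,\partial_tu)\in{\mathcal C}(\R;\dot H^1\times L^2),\qquad
u\in L^q(\R\times\R^n)\cap L^p_{loc}(\R;\dot B^{1/2}_{p,2}).$$
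The energy is normalized as
$$E=\int_{\R^n}\Big(|\nabla f|^2+|g|^2+\frac{2\lambda}{2^*}|f|^{2^*}\Big)\,dx.$$

Solutions in $X$ are provided by \cite{SS}, \cite{BS}, \cite{BG} in the
defocusing case $\lambda>0$. In the focusing case $\lambda<0$ they are
provided by \cite{Pe} for small data and by \cite{KM} below the ground state.
Vega and Visciglia \cite{VV} found that for all these solutions the
inequality of Morawetz \cite{Mo} comes from an exact identity.
Our purpose is to give a simpler proof of their main theorem.

\begin{thm}\label{main}
Let $u\in X$ solve \eqref{wave}. Let $\psi:\R^n\to\R$ be radial, with
$$\xx\Delta\psi,\ \Delta^2\psi,\ D^2\psi\in L^\infty(\R^n),\qquad
\lim_{|x|\to\infty}\partial_r\psi=\psi'(\infty).$$
Then
\begin{equation}\label{identity}
\int_\R\int_{\R^n}\Big(\nabla u\,D^2\psi\,\nabla u-\frac14|u|^2\Delta^2\psi
+\frac\lambda n|u|^{2^*}\Delta\psi\Big)\,dxdt=\psi'(\infty)E.
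\end{equation}
\end{thm}

\begin{remark}\label{meaning}
The hypotheses do not force absolute convergence in \eqref{identity}.
As in \cite{VV}, the time integral is the limit of the integrals over strips
$t_1<t<t_2$, as $t_1\to-\infty$ and $t_2\to+\infty$. On a strip only
$|u|^2\Delta^2\psi$ can fail to be integrable. We insert in this term a
smooth cut-off $\chi(x/\rho)$, and we prove that the limit as
$\rho\to\infty$ exists. It is the Lebesgue integral whenever the latter
exists, for instance when $f\in L^2$. Uniqueness of $u$ and conservation of
the energy, which are assumed in \cite{VV}, need not be assumed here.
\end{remark}

\begin{remark}
After an integration by parts, the whole problem is to show that $u$ is
outgoing for large times. In \cite{VV} this is proved first for free waves,
by means of the conformal energy, the dispersive estimate and density
arguments. It is then transferred to $u$ by nonlinear scattering theory.
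The linear part can be replaced by the theorem on radiation fields
(\cite{Fr}, \cite[Theorem 2.1]{DKM}; see \cite{Ba} for its use in
equipartition), but that theorem is stronger than the statement it replaces,
and scattering is still needed.

We dispense with both parts. Proposition \ref{decay} shows, without using
the equation, that the potential energy tends to zero. The nonlinearity is
then an error term of irrelevant sign, and a single dilation identity shows
that $u$ is outgoing (Proposition \ref{outgoing}). Apart from the
conservation laws, the only tools are the inequalities of H\"older, Sobolev
and Hardy.
\end{remark}

\begin{remark}
The closest earlier argument is that of Li and Shen \cite{LS} (see also
\cite{Sh}), who treat defocusing subconformal equations. The multiplier in
Section \ref{sout} is due to Perthame and Vega \cite{PV}. The idea of
combining it with finite speed of propagation, at a radius equal to the
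time, is taken from \cite{LS}, and so is the saturation argument in Section
\ref{sloc}. Bahouri and Shatah \cite{BS} had already obtained the decay of
the potential energy from the dilation identity when $\lambda>0$. These works
rely on the positivity of the potential energy. Proposition \ref{decay},
which we have not found in the literature, is what removes this restriction.
Its proof uses Maz'ya's truncation (see \cite{Ha}) and a level set form of
Lions' trace method of interpolation (see \cite{BL}).
\end{remark}

The other two theorems of \cite{VV} are contained in the next statement,
which also follows quickly from our approach.

\begin{thm}\label{local}
Let $u\in X$ solve \eqref{wave}. If $\xx\varphi,\Delta\varphi\in
L^\infty(\R^n)$, then, in the sense of Remark \ref{meaning},
\begin{equation}\label{lagr}
\int_\R\int_{\R^n}\Big[(|\partial_tu|^2-|\nabla u|^2-\lambda|u|^{2^*})\varphi
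+\frac12|u|^2\Delta\varphi\Big]\,dxdt=0.
\end{equation}
Moreover
\begin{gather}
\lim_{R\to\infty}\frac1R\int_\R\int_{|x|<R}|\partial_ru|^2\,dxdt=
\lim_{R\to\infty}\frac1R\int_\R\int_{|x|<R}|\partial_tu|^2\,dxdt=E,
\label{equi}\\
\lim_{R\to\infty}\frac1R\int_\R\int_{|x|<R}(|\nabla_\tau u|^2+|u|^{2^*})
\,dxdt=0.\label{small}
\end{gather}
\end{thm}

\noindent{\bf Notation.}
We write $u_t=\partial_tu$, $u_r=\partial_ru$ for the radial derivative,
and $\nabla_\tau u$ for the angular part of the spatial gradient
$\nabla u$. Functions are real valued; for complex solutions, read products
as scalar products in $\R^2$. We set $\xx=(1+|x|^2)^{1/2}$,
$B_R=\{|x|<R\}$, and $\|\cdot\|_k=\|\cdot\|_{L^k(\R^n)}$. We fix
$\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$. Constants $C$ may depend
on $u$ and on the fixed weights. Finally
$$e=|\nabla_{t,x}u|^2+\frac{2\lambda}{2^*}|u|^{2^*},\qquad
K(t)=\int|\nabla_{t,x}u|^2\,dx,\qquad A(t)=\int|u|^{2^*}\,dx.$$
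Hardy's inequality is used in the form
$$\big\|h/|x|\big\|_{L^2(|x|>\rho)}\leq\frac2{n-2}
\|\nabla h\|_{L^2(|x|>\rho)},\qquad h\in\dot H^1,\ \rho\geq0.$$

\section{On the conservation laws}

Multiplying the equation by $u_t$, $\partial_ku$ and $u$ gives the classical
identities
\begin{align}
\partial_te&=2\dv(u_t\nabla u),\label{c1}\\
\partial_t(u_t\partial_ku)&=\dv(\partial_ku\nabla u)
+\tfrac12\partial_k\big(u_t^2-|\nabla u|^2-\tfrac{2\lambda}{2^*}|u|^{2^*}\big),
\label{c2}\\
\partial_t(uu_t)&=\dv(u\nabla u)+u_t^2-|\nabla u|^2-\lambda|u|^{2^*}.
\label{c3}
\end{align}
For $C^2$ solutions there is nothing to prove. Computations of this kind are
carried out formally in \cite{VV}. For completeness we check in the Appendix
that \eqref{c1}--\eqref{c3} hold in the sense of distributions for every
solution in $X$.

The densities and fluxes in \eqref{c1} and \eqref{c2} belong to
${\mathcal C}(\R;L^1)$. Hence these laws can be integrated on a strip against
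any bounded Lipschitz weight (mollify and truncate the weight). In particular
$\int e\,dx=E$ for all times, and for every bounded Lipschitz vector field
$a(x)$,
\begin{multline}\label{mom}
-\Big[\int u_t\,a\cdot\nabla u\,dx\Big]_{t_1}^{t_2}\\
=\int_{t_1}^{t_2}\!\!\int\Big[\nabla u\,Da\,\nabla u
+\frac12\Big(u_t^2-|\nabla u|^2-\frac{2\lambda}{2^*}|u|^{2^*}\Big)\dv a\Big]
\,dxdt.
\end{multline}
Similarly, by \eqref{c3} and Hardy's inequality, if $\varphi(x)$ is Lipschitz
and $|\varphi|+|\nabla\varphi|\leq C/\xx$, then
\begin{equation}\label{vir}
\Big[\int\varphi uu_t\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int
\big[(u_t^2-|\nabla u|^2-\lambda|u|^{2^*})\varphi
-u\nabla u\cdot\nabla\varphi\big]\,dxdt.
\end{equation}

\section{On the decay of the potential energy}

In this section $u$ is not required to solve any equation.

\begin{prop}\label{decay}
Assume that $(u,u_t)\in{\mathcal C}(\R;\dot H^1\times L^2)$, that
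$u\in L^q(\R\times\R^n)$, and that $\int e\,dx=E$ for all $t$. Then $K$ is
bounded, and
$$A(t)\to0,\qquad K(t)\to E\qquad\hbox{as }t\to\pm\infty.$$
\end{prop}

\begin{proof}
By symmetry we consider only $t\geq0$. For $s>0$ define
$$y(t,s)=\big\|(|u(t)|-s)_+\big\|_2,\qquad
\Phi(t)=\int_0^\infty y(t,s)^3s^{q-3}\,ds.$$
For $k>2$ we have, pointwise and by Fubini's theorem respectively,
\begin{equation}\label{layer}
y^2\leq s^{2-k}\|u(t)\|_k^k,\qquad
\int_0^\infty y^2s^{k-3}\,ds=c_k\|u(t)\|_k^k,
\end{equation}
where $c_k=\int_0^1(1-\sigma)^2\sigma^{k-3}\,d\sigma$. Since
$q+1=\frac32\,2^*$, the case $k=2^*$ gives $\Phi\leq c_{2^*}A^{3/2}<\infty$.

\smallskip
{\em First step: for every $\ep>0$,}
\begin{equation}\label{interp}
A\leq\ep K+C_\ep\Phi.
\end{equation}
Fix $t$ and let $b(s)=s^{2^*}|\{x:|u|>2s\}|$, so that $A$ is a constant
multiple of $\int_0^\infty b\,\frac{ds}s$. Sobolev's inequality for
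$\min\{(|u|-s)_+,s\}$ and Chebyshev's inequality give
$$b^{2/2^*}\leq C\int_{s<|u|<2s}|\nabla u|^2\,dx,\qquad
b^{3/2}\leq(s^{2^*-2}y^2)^{3/2}=s^{q-2}y^3.$$
Therefore $\int_0^\infty b^{2/2^*}\frac{ds}s\leq CK$ and
$\int_0^\infty b^{3/2}\frac{ds}s\leq\Phi$. It remains to use
$b\leq\ep b^{2/2^*}+C_\ep b^{3/2}$, which holds because $2/2^*<1<3/2$.

\smallskip
{\em Second step: $K$ is bounded.}
By the triangle inequality $|y(t,s)-y(t',s)|\leq\|u(t)-u(t')\|_2$. Thus $y$
is locally Lipschitz in $t$, and
\begin{equation}\label{ode}
|\partial_t(y^3)|\leq3K^{1/2}y^2\qquad\hbox{for a.e. }t.
\end{equation}
Let $Z(T)=\max_{[0,T]}K^{1/2}$. Integrate \eqref{ode} in $t$ and against
$s^{q-3}ds$. By \eqref{layer} with $k=q$,
$$\Phi(t)\leq\Phi(0)+3c_qZ(T)\|u\|_{L^q(\R\times\R^n)}^q,
\qquad 0\leq t\leq T.$$
On the other hand $K\leq E+|\lambda|A\leq E+\frac12K+C\Phi$ by
\eqref{interp}. Hence $Z(T)^2\leq C(1+Z(T))$ with $C$ independent of $T$,
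and $Z=\sup_TZ(T)$ is finite.

\smallskip
{\em Third step: $A\to0$.}
For fixed $s$, the function $y^2$ is integrable in $t$ by \eqref{layer}, so
it tends to zero along a sequence of times going to $+\infty$. Then
\eqref{ode} gives $y(T,s)^3\leq3Z\int_T^\infty y^2\,dt$, and consequently
$$\Phi(T)\leq3c_qZ\int_T^\infty\|u(t)\|_q^q\,dt\to0.$$
By \eqref{interp}, $\limsup A\leq\ep Z^2$ for every $\ep>0$. Thus $A\to0$ and
$K=E-\frac{2\lambda}{2^*}A\to E$.
\end{proof}

\section{On the asymptotic behaviour of nonlinear waves}\label{sout}

\begin{prop}\label{outgoing}
Let $u\in X$ solve \eqref{wave}. Then, as $t\to\pm\infty$,
\begin{equation}\label{out}
\int\Big(|u_t\pm u_r|^2+|\nabla_\tau u|^2+\frac{u^2}{|x|^2}\Big)\,dx
+\int_{|x|<|t|/2}|\nabla_{t,x}u|^2\,dx\to0.
\end{equation}
\end{prop}

\begin{proof}
Since $u(-t,x)$ is also a solution, we consider only positive times.
All limits below are taken as $T\to+\infty$.

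\smallskip
{\em First step: the exterior of the light cone.}
Fix $\delta>0$ and integrate \eqref{c1} on $0<t<T$ against
$w=\min\{1,(|x|-t)_+/(\delta T)\}$. Since $\partial_tw=-|\nabla w|$ and
$2|u_t\nabla u|\leq|\nabla_{t,x}u|^2$, the quadratic terms have a favourable
sign, and
$$\Big[\int we\,dx\Big]_0^T
=\int_0^T\!\!\int(e\,\partial_tw-2u_t\nabla u\cdot\nabla w)\,dxdt
\leq\frac{|\lambda|}{\delta T}\int_0^TA\,dt.$$
The right hand side tends to zero by Proposition \ref{decay}, and
$\int we\,dx|_{t=0}\to0$ by dominated convergence. As $A(T)\to0$, we obtain
\begin{equation}\label{ext}
\int_{|x|>(1+\delta)T}|\nabla_{t,x}u(T)|^2\,dx\to0
\qquad\hbox{for every }\delta>0.
\end{equation}
In particular $\int_{|x|>T}|\nabla_{t,x}u(\sigma T)|^2\,dx\to0$ for each
$\sigma\in(0,1)$. Integrating in $\sigma$, and recalling that $K$ is bounded
and tends to $E$, we get
\begin{equation}\label{mean}
\frac1T\int_0^T\!\!\int_{|x|>T}|\nabla_{t,x}u|^2\,dxdt\to0,\qquad
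\frac1T\int_0^T\!\!\int_{B_T}|\nabla_{t,x}u|^2\,dxdt\to E.
\end{equation}

\smallskip
{\em Second step: the dilation identity.}
Let $m_R=\max\{|x|,R\}$ and
$$M_R(t)=\int\frac{u_t}{m_R}\Big(x\cdot\nabla u+\frac{n-1}2u\Big)\,dx.$$
Take $a=x/m_R$ and $\varphi=(n-1)/(2m_R)$. In $B_R$ we have
$Da={\rm Id}/R$. Outside $B_R$ we have
$\nabla u\,Da\,\nabla u=|\nabla_\tau u|^2/|x|$ and $\dv a=2\varphi$.
Subtracting \eqref{vir} from \eqref{mom} therefore gives
\begin{multline}\label{dil}
M_R(t_1)-M_R(t_2)=\frac1{2R}\int_{t_1}^{t_2}\!\!\int_{B_R}
(|\nabla_{t,x}u|^2+\lambda|u|^{2^*})\,dxdt\\
+\int_{t_1}^{t_2}\!\!\int_{|x|>R}\Big(|\nabla_\tau u|^2
-\frac{n-1}2\,\frac{uu_r}{|x|}+\frac{n-1}n\lambda|u|^{2^*}\Big)\frac{dxdt}{|x|}.
\end{multline}
Choose $t_1=0$ and $t_2=R=T$. By Hardy's inequality the last integral is at
most $\frac CT\int_0^T(A+\int_{|x|>T}|\nabla u|^2dx)\,dt$ in absolute value.
So \eqref{mean} and Proposition \ref{decay} show that the right hand side of
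\eqref{dil} tends to $E/2$. Moreover $M_T(0)\to0$ by dominated convergence,
since $f/|x|\in L^2$. Hence $M_T(T)\to-E/2$.

The term of $M_T(T)$ containing $uu_t$ is negligible. Indeed, H\"older's
inequality in $B_{2T}$, Hardy's inequality outside $B_{2T}$ and \eqref{ext}
give
\begin{equation}\label{lower}
\|u(T)/m_T\|_2\leq C\|u(T)\|_{2^*}+C\|\nabla u(T)\|_{L^2(|x|>2T)}\to0.
\end{equation}
Setting $\theta=|x|/m_T\in[0,1]$, we conclude that
$\int2\theta\,u_t(T)u_r(T)\,dx\to-E$.

\smallskip
{\em Third step: proof of \eqref{out}.}
Adding $K(T)\to E$ to the last limit, we find at time $T$
$$\int\big[(1-\theta)(u_t^2+u_r^2)+\theta(u_t+u_r)^2+|\nabla_\tau u|^2\big]
\,dx\to0.$$
The integrand is at least $\frac12(u_t+u_r)^2+|\nabla_\tau u|^2$ everywhere,
and at least $\frac12|\nabla_{t,x}u|^2$ in $B_{T/2}$. This takes care of all
the terms of \eqref{out} except $u^2/|x|^2$. For that one, apply Hardy's
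inequality to $\chi(4x/T)u$ and note that $m_T\leq4|x|$ outside $B_{T/4}$.
With \eqref{lower} this yields
$$\big\|u(T)/|x|\big\|_2\leq C\|\nabla u(T)\|_{L^2(B_{T/2})}
+C\|u(T)/m_T\|_2\to0.\qedhere$$
\end{proof}

\section{Proof of theorem \ref{main}}

{\em First step: the identity on a strip.}
Let $\xx\varphi,\Delta\varphi\in L^\infty$, so that $\varphi\in C^1$, and put
$\chi_\rho=\chi(x/\rho)$. Integration by parts gives
$$-\int u\nabla u\cdot\nabla(\chi_\rho\varphi)\,dx
=\frac12\int\chi_\rho u^2\Delta\varphi\,dx
-\int\varphi\Big(2u\nabla u\cdot\nabla\chi_\rho
+\frac12u^2\Delta\chi_\rho\Big)\,dx.$$
The last integral is $O(K/\rho)$ by Hardy's inequality. We apply \eqref{vir}
to $\chi_\rho\varphi$ and let $\rho\to\infty$. All the other terms converge
by dominated convergence. Hence the limit described in Remark \ref{meaning}
exists, and
\begin{equation}\label{vir2}
\Big[\int\varphi uu_t\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int
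\Big[(u_t^2-|\nabla u|^2-\lambda|u|^{2^*})\varphi
+\frac12u^2\Delta\varphi\Big]\,dxdt.
\end{equation}
Subtract \eqref{vir2}, with $\varphi=\frac12\Delta\psi$, from \eqref{mom},
with the bounded Lipschitz field $a=\nabla\psi$. Since
$\frac12-\frac1{2^*}=\frac1n$, the result is
\begin{multline}\label{strip}
\int_{t_1}^{t_2}\!\!\int\Big(\nabla u\,D^2\psi\,\nabla u-\frac14u^2\Delta^2\psi
+\frac\lambda n|u|^{2^*}\Delta\psi\Big)\,dxdt\\
=-\Big[\int u_t\Big(\partial_r\psi\,u_r+\frac12\Delta\psi\,u\Big)\,dx
\Big]_{t_1}^{t_2}.
\end{multline}

\smallskip
{\em Second step: the boundary terms.}
Let $h$ and $\xx\varphi$ be bounded, with $h(x)\to h_\infty$ as
$|x|\to\infty$. We claim that
\begin{equation}\label{bdry}
\lim_{t\to\pm\infty}\int u_t(hu_r+\varphi u)\,dx=\mp\frac12h_\infty E.
\end{equation}
We use \eqref{out} three times. First, $\int\varphi uu_t\,dx\to0$ because
$\|u/|x|\|_2\to0$. Next, $\int(h-h_\infty)u_tu_r\,dx\to0$, because
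$\nabla_{t,x}u$ is small in $L^2(B_{|t|/2})$ and $h-h_\infty$ is uniformly
small outside this ball. Finally,
$$\pm2\int u_tu_r\,dx=\int(|u_t\pm u_r|^2+|\nabla_\tau u|^2)\,dx-K\to-E.$$
This proves \eqref{bdry}. Letting $t_1\to-\infty$ and $t_2\to+\infty$ in
\eqref{strip}, we obtain \eqref{identity}.\qed

\section{Proof of theorem \ref{local}}\label{sloc}

Identity \eqref{lagr} follows from \eqref{vir2} and from \eqref{bdry} with
$h=0$. The limits \eqref{equi} and \eqref{small} require one more bound.
Its three dimensional case is the only place in this note where a Strichartz
estimate appears; it plays no part in Theorem \ref{main}.

\begin{lem}\label{weighted}
If $u\in X$ solves \eqref{wave}, then
$\int_\R\int|u|^{2^*}\xx^{-1}\,dxdt<\infty$.
\end{lem}

\begin{proof}
Let $n\geq4$, and let $J_T$ and $H_T$ be the integrals of
$|u|^{2^*}\xx^{-1}$ and $u^2\xx^{-3}$ over $|t|<T$. The function $\psi=\xx$
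is convex, with $0<\Delta\psi\leq n\xx^{-1}$ and
$-\Delta^2\psi\geq(n-1)(n-3)\xx^{-3}$. Since $K$ is bounded, \eqref{strip}
gives $H_T\leq C(1+J_T)$. As $2^*=\frac23q+\frac23$, H\"older's inequality
gives $J_T\leq\|u\|_{L^q_{t,x}}^{2q/3}H_T^{1/3}$. Thus $J_T$ is bounded.

Let $n=3$. For finite energy functions $v$ on $I\times\R^3$, where
$I=[T_0,T]$, one has \cite{GV}
$$\|v\|_{L^4(I;L^{12})}\leq C\|\nabla_{t,x}v(T_0)\|_2
+C\|\Box v\|_{L^1(I;L^2)},$$
with an absolute constant $C$. The norm $N(T)=\|u\|_{L^4(I;L^{12})}$ is
finite, because $\dot B^{1/2}_{4,2}\subset L^{12}$, and it is continuous in
$T$. By H\"older's inequality,
$\|u\|_{L^5(I;L^{10})}^5\leq\|u\|_{L^8(I\times\R^3)}^2N^3$. Since $K$ is
bounded,
$$N\leq C+C\|u\|_{L^8(t>T_0)}^2N^3,$$
with $C$ independent of $T_0$. For $T_0$ large, $N$ is therefore bounded by
continuity. Negative times are treated in the same way, so
$u\in L^5(\R;L^{10})$. We conclude with
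$\int|u|^6|x|^{-1}dx\leq\|u/|x|\|_2\|u\|_{10}^5\leq C\|u\|_{10}^5$.
\end{proof}

By Lemma \ref{weighted} and dominated convergence,
$\int_\R\int|u|^{2^*}m_R^{-1}\,dxdt\to0$ as $R\to\infty$. This proves the
part of \eqref{small} concerning $|u|^{2^*}$.

Now fix $R$ and let $t_1\to-\infty$, $t_2\to+\infty$ in \eqref{dil}. The left
hand side tends to $E$ by \eqref{bdry}. On the right hand side
$-\int_{|x|>R}uu_r|x|^{-2}\,dx\geq0$, as one sees by integrating by parts in
$r$ and using $n\geq3$. Therefore
$$\frac1{2R}\int_\R\int_{B_R}|\nabla_{t,x}u|^2\,dxdt\leq
E+|\lambda|\int_\R\int\frac{|u|^{2^*}}{m_R}\,dxdt=E+o(1)
\qquad\hbox{as }R\to\infty.$$
By \eqref{mean} and its analogue for negative times, the region $|t|<R$
alone contributes $E+o(1)$ to the left hand side. Hence the contribution of
$|t|>R$ is $o(1)$. Finally \eqref{out} implies that
$\int(|\nabla_\tau u|^2+|u_t^2-u_r^2|)\,dx\to0$ as $|t|\to\infty$, so the
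mean of this quantity over $|t|<R$ tends to zero. This gives \eqref{equi}
and the rest of \eqref{small}.\qed

\section{Appendix}

We justify \eqref{c1}--\eqref{c3} for solutions in $X$, by a commutator
argument modelled on that of Constantin, E and Titi \cite{CET}.

Let $F(u)=u|u|^{2^*-2}$, and let a subscript $\ep$ denote convolution in $x$
with a standard mollifier supported in $B_\ep$. The function $u_\ep$ is
$C^2$ and solves
$$\Box u_\ep+\lambda F(u_\ep)=\lambda G^\ep,\qquad
G^\ep=F(u_\ep)-F(u)_\ep.$$
So it satisfies \eqref{c1}--\eqref{c3} up to constant multiples of
$G^\ep\partial_tu_\ep$, $G^\ep\partial_ku_\ep$ and $G^\ep u_\ep$. As
$\ep\to0$, all the other terms converge in the sense of distributions, and
$G^\ep u_\ep\to0$ in $L^1_{loc}$ because $u\in{\mathcal C}(\R;L^{2^*})$.
Fix a bounded interval $I$ with $|I|\geq1$. From now on $\|\cdot\|_k$ is the
norm of $L^k(I\times\R^n)$. It suffices to prove that
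\begin{equation}\label{comm}
\|G^\ep\|_{p'}=o(\ep^{1/2}),\qquad
\|\nabla_{t,x}u_\ep\|_p=O(\ep^{-1/2}).
\end{equation}

By the characterization of Besov spaces through differences \cite{BL}, the
quantity $\ep^{-1/2}\sup_{|z|\leq\ep}\|h(\cdot-z)-h\|_{L^p(\R^n)}$ is at most
$C\|h\|_{\dot B^{1/2}_{p,2}}$ and tends to zero with $\ep$. By dominated
convergence in $t$,
$$\omega(\ep)=\sup_{|z|\leq\ep}\|u(t,x-z)-u(t,x)\|_p=o(\ep^{1/2}).$$
Write $G^\ep=(F(u_\ep)-F(u))+(F(u)-F(u)_\ep)$. Since
$|F(\alpha)-F(\beta)|\leq C(|\alpha|+|\beta|)^{2^*-2}|\alpha-\beta|$ and
$\frac1{p'}=\frac{2^*-2}q+\frac1p$, we get
$\|G^\ep\|_{p'}\leq C\|u\|_q^{2^*-2}\omega(\ep)$. The derivatives of the
mollifier have mean zero, so
$\|\nabla^ju_\ep\|_p\leq C\ep^{-j}\omega(\ep)$ for $j=1,2$. Only
$\partial_tu_\ep$ is left.

Let $\mu=\frac{2(n+1)}{n+2}$. Then $\|F(u)_\ep\|_\mu\leq C$ because
$u\in L^q$, and $\|F(u)_\ep\|_\infty\leq C\ep^{-(n+2)/2}$ because
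$u\in L^\infty(I;L^{2^*})$. As $1-\frac\mu p=\frac3{n+2}$, it follows that
$\|F(u)_\ep\|_p\leq C\ep^{-3/2}$. By the equation, $v=u_\ep-u_{2\ep}$
therefore satisfies $\|\partial_t^2v\|_p\leq C\ep^{-3/2}$, while
$\|v\|_p\leq C\ep^{1/2}$. For $\ep\leq1$, the elementary interpolation
inequality on $I$ gives
$$\|\partial_tv\|_p\leq C(\ep^{-1}\|v\|_p+\ep\|\partial_t^2v\|_p)
\leq C\ep^{-1/2}.$$
Sum this bound over the scales $\ep,2\ep,\dots,2^{J-1}\ep$, where
$1\leq2^J\ep<2$. The remaining term $\partial_tu_{2^J\ep}$ is bounded in
$L^p$ by Young's inequality, since $u_t\in L^\infty(I;L^2)$ and $p>2$.
Hence $\|\partial_tu_\ep\|_p\leq C\ep^{-1/2}$, and \eqref{comm} is
proved.\qed

\end{document}
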